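# Kronecker embeddings and the third Brauer–Thrall theorem by matrix reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enomoto proved that every representation-infinite algebra over an algebraically closed field admits a representation embedding of the Kronecker modules, of arbitrary dimension, that have no simple injective summand. We give a short proof whose only input from the structure theory of algebras is the existence of infinitely many modules of one finite dimension. There is a single construction, obtained by one induction on matrix problems and one determinant calculation.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $\otimes=\otimes_k$. A *Kronecker module* $T=(V,W;\alpha,\beta)$ is a pair of linear maps $\alpha,\beta:V\to W$ between vector spaces of arbitrary dimension. A morphism $(g,h):T\to T'$ satisfies $h\alpha=\alpha'g$ and $h\beta=\beta'g$. Let $\mathcal D$ be the category of Kronecker modules with $\ker\alpha\cap\ker\beta=0$. These are the modules with no summand $S_+=(k,0;0,0)$.

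**Theorem 1.** *Let $A$ be a representation-infinite finite-dimensional $k$-algebra. There is a $k$-linear functor $F:\mathcal D\to\operatorname{Mod}A$ with the following properties.*

1. *$F$ preserves short exact sequences and indecomposability, and $F(T)\cong F(T')$ implies $T\cong T'$.*
2. *$F$ preserves finite-dimensionality and commutes with direct sums and filtered colimits.*
3. *If $T$ is infinite-dimensional, then $\dim F(T)=\dim T$.*
4. *There are linear maps $\rho:\operatorname{Hom}_A(F(T),F(T'))\to\operatorname{Hom}(T,T')$, for $T,T'\in\mathcal D$, which preserve composition and satisfy $\rho F=\mathrm{id}$. For some integer $m$, every composite of $m$ morphisms killed by $\rho$ is zero.*

### Previous work

Parts (1)–(3) are Enomoto's Theorem A [E]. It settles, over algebraically closed fields, Simson's conjecture [Si] that $A$ has arbitrarily large indecomposable modules.

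Enomoto's proof, the only one I know of, starts from Bongartz's embedding theorem for finite-dimensional modules [Bo2]. It passes to a minimal representation-infinite algebra and takes three alternative constructions from Bongartz's proofs:

- quotients of projective modules;
- push-down from a tame concealed algebra along a Galois covering;
- push-down along a closed walk.

It analyses the homomorphisms for each construction, obtains retractions for modules without simple summands, and then cancels the simple projective summands.

Bautista, Pérez and Salmerón [BPS] used matrix reductions, over perfect fields, to embed the finite-dimensional modules over a principal ideal domain. That result does not give an embedding of $\mathcal D$.

### What is new

We deduce Theorem 1 directly from the following weak form of the second Brauer–Thrall theorem. It goes back to Nazarova and Roiter and was proved by Bautista [Ba] and Bongartz [Bo1]; see also Fischbacher [F].

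> **(BT2)** A representation-infinite finite-dimensional $k$-algebra has infinitely many pairwise non-isomorphic modules of some finite dimension $d$.

Every proof of Theorem 1 must use or reprove (BT2), since the modules $F(k,k;1,\lambda)$ witness it. For the same reason, (BT2) is an immediate consequence of the theorem of Bongartz on which [E] rests.

We use neither that theorem nor its proof; its embedding statement is recovered by restricting $F$ to finite-dimensional modules. Coverings, tame concealed algebras, walks, the three-way case division and the cancellation step all disappear. The retractions in (4) are obtained on all of $\mathcal D$ at once.

Our framework is the classical reduction of matrix problems due to Kleiner, Roiter, Drozd and Belitskii (see [D], [Se]), in Crawley-Boevey's language of bimodules with a derivation [CB]. The use of retractions with nilpotent kernel follows [Bo2] and [E].

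The classical reduction ends at a loop, which gives an affine line of modules, whereas Kronecker modules need a projective line. The new idea is to stop just before the first oriented cycle appears. The matrix about to be reduced becomes one Kronecker arrow, and a determinant with a simple zero controls the point at infinity (Proposition 5). A small correction to the cokernel functor then makes the embedding exact (Section 4).

## 2. Matrix problems

A *problem* $\mathcal P=(R,E,\partial)$ consists of:

- a finite-dimensional algebra $R=S\oplus J$, with radical $J$ and a fixed semisimple subalgebra $S$;
- a finite-dimensional $R$-bimodule $E$;
- a derivation $\partial:R\to E$ with $\partial S=0$.

Thus $\partial$ is a map of $S$-bimodules. The unit group $R^\times$ acts on $E$ by $u*y=(uy+\partial u)u^{-1}$. Put
$$D_{y,y'}(r)=\partial r+ry-y'r\qquad(y,y'\in E,\ r\in R).$$
Then $u*y=y'$ if and only if $D_{y,y'}(u)=0$. The Leibniz rule gives
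$$D_{u*y,\,u'*y'}(u'ru^{-1})=u'\,D_{y,y'}(r)\,u^{-1}.\tag{2.1}$$
We also use these formulas after extending scalars to a commutative $k$-algebra.

Call $\mathcal P$ *finite* or *infinite* according to its number of orbits. Call it *basic* if $S$ is a product of copies of $k$.

The *quiver* of $\mathcal P$ has one vertex for each simple factor of $S$, represented by any primitive idempotent of that factor. There is an arrow $e\to e'$ when $e'Ee\not\subseteq\partial R$. Call $\mathcal P$ *directed* if this quiver has no oriented cycles, loops included.

In a directed problem we give the vertices distinct integer *heights* that increase along arrows. We grade $R$ and $E$ by placing $e'Re$ and $e'Ee$ in degree $\operatorname{ht}(e')-\operatorname{ht}(e)$. Then $\partial$ has degree zero. We shall use the following fact, which is proved by descending induction on the degree.

> **(T)** A surjection of degree zero between graded spaces with finitely many nonzero degrees remains surjective after adding maps of positive degree.

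### Three operations

**Corners.** For an idempotent $e\in S$, put $e\mathcal Pe=(eRe,eEe,\partial)$. Corners of a basic finite problem are finite. Indeed, if $y,y'\in eEe$ and $D_{y,y'}(u)=0$ for a unit $u$, then $D_{y,y'}(eue)=0$, and $eue$ is a unit of $eRe$.

**Quotients.** For an $R$-sub-bimodule $N\subseteq E$, put $\mathcal P/N=(R,E/N,\partial)$.

**Restrictions.** Let $\mathcal P$ be directed and let $E'\subset E$ be a maximal $R$-sub-bimodule. For $a\in E$ put
$$\partial_a=D_{a,a},\qquad R_a=\partial_a^{-1}(E'),\qquad \mathcal P_a=(R_a,E',\partial_a).$$
For $x,x'\in E'$ we have
$$D_{a+x,a+x'}(r)=\partial_ar+rx-x'r\equiv\partial_ar\pmod{E'}.\tag{2.2}$$
Hence $x\mapsto a+x$ identifies the orbits of $\mathcal P_a$ with the orbits of $\mathcal P$ that meet $a+E'$.

We allow only finitely many values of $a$, chosen so that *every orbit meets some $a+E'$*. For each we specify a complement $S_a\subseteq S$ to the radical of $R_a$ which commutes with $a$. Note that $E/E'$ is killed by $J$ on both sides and is simple as an $S$-bimodule.

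*Case I: $\partial R\not\subseteq E'$.* Then $\partial J+E'=E$. Since $(1+j)*y\equiv y+\partial j\pmod{E'}$ for $j\in J$, every orbit meets $E'$. We allow only $a=0$, with $S_0=S$.

*Case II: $\partial R\subseteq E'$.* Write $E=C\oplus E'$ as $S$-bimodules. Then $C$ is the space of rectangular matrices between two simple factors of $S$. These factors are joined by an arrow, so they are distinct and $C$ has positive degree. The group $S^\times$ performs all row and column operations on $C$, so we allow the matrices $a=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)\in C$ of each possible rank.

In this case $R_a=\{s\in S:sa=as\}\oplus J$. The condition $sa=as$ says that the components of $s$ acting on the left and right of $C$ have the forms
$$\begin{pmatrix}\sigma&*\\0&*\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\sigma&0\\ *&*\end{pmatrix}.$$
Let $S_a$ consist of those $s$ for which both are block diagonal. If $a\ne0$, the block $\sigma$ gives one *new vertex* $e+e'$, where $e,e'$ are primitive idempotents of the two factors and $\operatorname{ht}(e)<\operatorname{ht}(e')$. All other vertices of $\mathcal P_a$ are represented by primitive idempotents of $S$.

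If $\mathcal P$ is directed, then so are its corners, its quotients and $\mathcal P_0$, because their quivers are subquivers of that of $\mathcal P$.

### Two lemmas

**Lemma 2.** *Let $\mathcal P$ be basic, with an oriented cycle $f_0\to f_1\to\dots\to f_n=f_0$ through $n\geq1$ distinct vertices. Let $h_l:R\to k$ be the algebra homomorphism with $h_l(f_l)=1$, and let $N=\{x\in E:Jx=xJ=0\}$.*

*There are an $S$-sub-bimodule $H\supseteq N$ of $E$ and linearly independent linear forms $c_1,\dots,c_n$ on $E$ such that $f_lEf_{l-1}\subseteq H+\partial R$ and*
$$c_l(D_{x,x'}r)=c_l(x)\,h_l(r)-c_l(x')\,h_{l-1}(r)\qquad(x,x'\in H,\ r\in R).\tag{2.3}$$
*Moreover, $\mathcal P$ is infinite.*

*Proof.* Put $E^0=E$ and $E^{i+1}=JE^i+E^iJ$, so that $E^i=0$ for large $i$. Let $m_l$ be the largest integer with $f_lEf_{l-1}\subseteq E^{m_l}+\partial R$, and put $H_l=f_lE^{m_l}f_{l-1}$. Choose $c_l$ vanishing on $E^{m_l+1}+\partial R$ but not on $H_l$. We may assume $c_l(x)=c_l(f_lxf_{l-1})$ for all $x$. Set $H=N+\sum_l H_l$. The $c_l$ are supported on different blocks, so they are linearly independent on $H$.

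For $r\in S$, (2.3) is immediate. For $r\in J$ both sides vanish, because $xf_{l-1}$ and $f_lx'$ lie in $H_l+N$.

Suppose $x,x'\in H$ and $u*x=x'$. Then $c_l(x)h_l(u)=c_l(x')h_{l-1}(u)$ for all $l$, and multiplying gives $\prod c_l(x)=\prod c_l(x')$. This product takes every value in $k$ on $H$, so there are infinitely many orbits. ∎

**Lemma 3.** *Let $\mathcal P$ be basic and finite.*

(i) *The Zariski closure of every orbit contains $0$.*

(ii) *Let $H$ be an $S$-sub-bimodule with $H+\partial R=E$. For every $y\in E[t]$ there is $u\in1+J[t]$ with $u*y\in H[t]$.*

*Proof.* By Lemma 2, $\mathcal P$ is directed.

(i) Use induction on $\dim E$. A given orbit meets some $a+E'$, and $\mathcal P_a$ is basic and finite. So the closure of the orbit contains $a$. Either $a=0$, or $a\in e'Ee$ for distinct vertices $e,e'$. In the second case the $S^\times$-orbit of $a$ is $k^\times a$, whose closure contains $0$.

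(ii) Shrink $H$ to a complement of $\partial R$, so that $H$ lies in positive degrees. We use induction on the number of vertices. Let $e$ be the lowest vertex and put $f=1-e$.

Consider the set of $z\in E$ for which $D_{z,0}:eJ\to eE$ is surjective. It is open, and it is $R^\times$-stable by (2.1). It contains $0$, because no arrow ends at $e$. By (i) it is all of $E$.

It follows that $D_{y,0}:eJ[t]\to eE[t]$ is surjective, since its cokernel is finitely generated over $k[t]$ and vanishes modulo every $t-\lambda$. Choose $v\in eJ[t]$ with $\partial v+vy=-ey$. Replacing $y$ by $(1+v)*y$, we obtain $ey=0$. By induction applied to $f\mathcal Pf$, we may also arrange that $fyf\in H[t]$.

Now let $v\in fJe[t]$. Then $(1+v)*y=y+\partial v-fyfv$, so only the block $fye$ changes. By (T), the map
$$fJe[t]\longrightarrow(fEe/fHe)[t],\qquad v\longmapsto\partial v-fyfv$$
is surjective. A suitable $v$ therefore moves this last block into $H[t]$. ∎

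## 3. Finding the Kronecker quiver

A *pencil* in $\mathcal P$ consists of orthogonal idempotents $\epsilon_1,\epsilon_2\in S$ and elements
$$w\in\epsilon_1E\epsilon_1\oplus\epsilon_2E\epsilon_2,\qquad \xi,\eta\in\epsilon_2E\epsilon_1,\qquad \xi\neq0.$$
Regard a Kronecker module $T$ as the space $T_1\oplus T_2=V\oplus W$, and regard $\alpha,\beta$ as endomorphisms of it that vanish on $W$. Put
$$y_T=w\otimes1+\xi\otimes\alpha+\eta\otimes\beta\ \in\ E\otimes\operatorname{End}_k(T).$$
A *transformation* from $T$ to $T'$ is an element
$$\phi\in\bigoplus_{i,j}\epsilon_jR\epsilon_i\otimes\operatorname{Hom}_k(T_i,T'_j)\quad\text{such that}\quad\partial\phi+\phi\,y_T-y_{T'}\phi=0.$$
The pencil is *good* if there is a nilpotent nonunital subalgebra $I=\bigoplus_{i,j}\epsilon_jI\epsilon_i$ of $R$ such that every transformation, between any two Kronecker modules, has the form
$$\phi=\epsilon_1\otimes g+\epsilon_2\otimes h+\nu,\qquad (g,h):T\to T'\text{ a morphism},\quad\nu\in I\otimes\operatorname{Hom}_k(T,T').\tag{3.1}$$

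**Lemma 4.** *If a corner, quotient or restriction of $\mathcal P$ has a good pencil, then so does $\mathcal P$.*

*Proof.* Keep $\epsilon_1,\epsilon_2$ and $I$. For a corner there is nothing to change. For a quotient, lift $w,\xi,\eta$ within their blocks. A transformation for the lifted pencil is then one for the original pencil.

For $\mathcal P_a$, replace $w$ by $w+(\epsilon_1+\epsilon_2)a$, recalling that $a$ commutes with each $\epsilon_i$. In terms of the original $y_T$, the new equation is $\partial_a\phi+\phi y_T-y_{T'}\phi=0$. Reducing it modulo $E'$ shows that $\phi$ has coefficients in $R_a$. So $\phi$ is a transformation for the original pencil. ∎

**Proposition 5.** *Every directed infinite problem has a good pencil.*

*Proof.* Use induction on $\dim R+\dim E$. By Lemma 4 we may assume:

> $(*)$ All proper corners, all proper quotients and all directed restrictions of $\mathcal P$ are finite.

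**Step 1: the shape of the problem.** Choose a maximal sub-bimodule $E'$. Some $\mathcal P_a$ is infinite, and by $(*)$ it is not directed. Hence $a\ne0$ and we are in Case II.

If $f\to f'$ is an arrow of $\mathcal P_a$, then $f'Ef\not\subseteq\partial R$. Otherwise $\partial:f'Rf\to f'Ef$ would be surjective. By (T) so would $\partial_a$, which would give $f'E'f\subseteq\partial_aR_a$. Thus each arrow of $\mathcal P_a$ yields an arrow of $\mathcal P$ from a primitive summand of its source to a primitive summand of its target.

Take a shortest oriented cycle of $\mathcal P_a$. Since $\mathcal P$ is directed, the cycle passes through the new vertex, so it has the form
$$e+e'\to e_1\to\dots\to e_{n-1}\to e+e'\qquad(n\geq1).$$
Put $e_0=e$ and $e_n=e'$. Heights increase along the corresponding arrows of $\mathcal P$, which forces
$$\operatorname{ht}(e_0)<\operatorname{ht}(e_1)<\dots<\operatorname{ht}(e_n).$$

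Let $\epsilon=e_0+\dots+e_n$. The corner $\epsilon\mathcal P_a\epsilon$ is basic and contains the cycle, so it is infinite by Lemma 2. By (2.2), the map $x\mapsto\epsilon a+x$ embeds its set of orbits into that of $\epsilon\mathcal P\epsilon$. Hence $\epsilon=1$ by $(*)$. Consequently
$$S=ke_0\times\dots\times ke_n,\qquad E=ka\oplus E',\qquad a\in e_nEe_0.$$

Let $h_l:R\to k$ be the algebra homomorphism with $h_l(e_l)=1$. Then $R_a=\ker(h_n-h_0)$, and its radical is $J$. The quiver of $\mathcal P_a$ is exactly the chosen cycle, since any further arrow would give a shorter one.

**Step 2: the pencil.** The problem $\mathcal P_0=(R,E',\partial)$ is finite by $(*)$, so some $z\in E'$ has a dense orbit in $E'$. No arrow ends at $e_0$. By Lemma 3(ii), with $H=(1-e_0)E'$ and $t=0$, we may therefore assume $e_0z=0$. The stabiliser of $z$ is open in the vector space $\ker D_{z,z}$, so counting dimensions gives
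$$D_{z,z}(R)=E'.\tag{3.2}$$
Define a pencil by
$$\epsilon_1=e_0,\qquad\epsilon_2=1-e_0,\qquad w=z\epsilon_2,\qquad\xi=a,\qquad\eta=z\epsilon_1.$$

For the moment treat $\alpha,\beta,\alpha',\beta'$ as indeterminates, and put
$$B=k[\alpha,\beta,\alpha',\beta'],\qquad y=w+\alpha a+\beta\eta,\qquad y'=w+\alpha'a+\beta'\eta.$$
Let $D=D_{y,y'}:R\otimes B\to E\otimes B$. Let $M$ be the module of $B$-linear forms on $R\otimes B$, modulo the forms $\kappa\circ D$ with $\kappa:E\otimes B\to B$ linear over $B$. We shall prove that
$$h_1=\dots=h_n,\qquad\alpha h_n=\alpha'h_0,\qquad\beta h_n=\beta'h_0\qquad\text{in }M.\tag{3.3}$$

Let us first see why (3.3) suffices. For Kronecker modules $T,T'$ of any dimension, make $\operatorname{Hom}_k(T,T')$ a $B$-module, with $\alpha,\beta$ acting by precomposition and $\alpha',\beta'$ by postcomposition. These operators commute, because the product of two arrow maps on $T$, or on $T'$, is zero.

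A transformation $\phi$ is killed by $D\otimes_B\operatorname{Hom}_k(T,T')$, and hence by every $\kappa\circ D$. So (3.3) says that $h_1(\phi),\dots,h_n(\phi)$ are one and the same map $h:W\to W'$. With $g=h_0(\phi)$, it also gives $h\alpha=\alpha'g$ and $h\beta=\beta'g$. This is (3.1) with $I=J$.

**Step 3: a determinant with a simple zero.** By (3.2), choose $r_1,\dots,r_s\in R$ whose images under $D_{z,z}$ form a basis of $E'$. With respect to a basis of $E$, put
$$\delta=\det\big(D(1),D(r_1),\dots,D(r_s)\big)\in B.$$
When $\beta=\beta'=1$ we have $D(1)=(\alpha-\alpha')a$. When also $\alpha=\alpha'=0$ we have $D=D_{z,z}$. Therefore
$$\delta|_{\beta=\beta'=1}=(\alpha-\alpha')\,\mu(\alpha,\alpha'),\qquad\mu(0,0)\ne0.\tag{3.4}$$

In particular, $\delta$ is nonzero in the domain $B/(\alpha)$. So if $\alpha$ divides $\kappa\circ D$, then $\alpha$ divides $\kappa$. Thus multiplication by $\alpha$ is injective on $M$, and the same holds for $\alpha'$. It is therefore enough to prove (3.3) after extending scalars to $B'=B[1/(\alpha\alpha')]$.

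**Step 4: the calculation over $B'$.** Apply Lemma 2 to $\mathcal P_a$, obtaining $N\subseteq H\subseteq E'$ and forms $c_1,\dots,c_n$. The quiver has no arrows outside the cycle, so $H+\partial_aR_a=E'$.

The space $N$ is a nonzero $R$-sub-bimodule, so $\mathcal P/N$ is finite by $(*)$. By (2.2), so is $\mathcal P_a/N$. Lemma 3(ii), applied to $\mathcal P_a/N$ and $H/N$, gives $u(t)\in1+J[t]$ with
$$u(t)*(a+w+t\eta)=a+x(t),\qquad x(t)\in H[t].$$
Put $p_l(t)=c_l(x(t))$ and $q=p_1\cdots p_n\in k[t]$.

Now set
$$t=\beta/\alpha,\qquad t'=\beta'/\alpha',\qquad v=u(t)(\alpha\epsilon_1+\epsilon_2),\qquad v'=u(t')(\alpha'\epsilon_1+\epsilon_2).$$
Then $v*y=a+x(t)$ and $v'*y'=a+x(t')$. By (2.1), the map $\widetilde D=D_{a+x(t),\,a+x(t')}$ differs from $D$ only by automorphisms of $R\otimes B'$ and $E\otimes B'$.

Extend $c_1,\dots,c_n$ to $E$ by $c_l(a)=0$, and define $c_0$ by $c_0(a)=1$ and $c_0(E')=0$. Then
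$$c_0\widetilde D=h_n-h_0,\qquad c_l\widetilde D=p_l(t)h_l-p_l(t')h_{l-1}+b_l(h_n-h_0)\quad(1\le l\le n)\tag{3.5}$$
for some $b_l\in B'$. The first equation holds because $\partial R$, $Ja$ and $aJ$ lie in $E'$. The others follow from (2.3), which determines $c_l\widetilde D$ on $R_a=\ker(h_n-h_0)$.

The coefficients of $h_0,\dots,h_n$ in (3.5) form a square matrix with determinant $q(t')-q(t)$. Since $c_0,\dots,c_n$ are part of a coordinate system on $E$, this determinant divides every maximal minor of $\widetilde D$. Hence it divides $\delta$ in $B'$.

By (3.4), $q$ is not constant. Let $i\geq1$ be its degree. The polynomial
$$Q=(\alpha\alpha')^i\big(q(1/\alpha')-q(1/\alpha)\big)$$
is divisible by neither $\alpha$ nor $\alpha'$. It therefore divides $(\alpha-\alpha')\mu$ already in $k[\alpha,\alpha']$. The lowest homogeneous part of $Q$ is a nonzero multiple of $\alpha^i-\alpha'^{\,i}$, whereas $(\alpha-\alpha')\mu$ vanishes to order one at the origin. Hence $i=1$.

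So one $p_j$ has degree one, and the other $p_l$ are nonzero constants. To transport (3.5) back to $D$, put $\tilde h_l(r)=h_l(v'rv^{-1})$. Thus $\tilde h_0=(\alpha'/\alpha)h_0$, and $\tilde h_l=h_l$ for $l\ge1$. In $M\otimes_BB'$ we obtain
$$\tilde h_n=\tilde h_0,\qquad p_l(t)\tilde h_l=p_l(t')\tilde h_{l-1}\quad(1\le l\le n).$$
The first equation and those with $l\neq j$ show that all the $\tilde h_l$ are equal. The remaining equation gives $th_n=t'h_n$. Therefore
$$h_1=\dots=h_n,\qquad\alpha h_n=\alpha'h_0,\qquad\beta h_n=t\alpha h_n=t'\alpha'h_0=\beta'h_0.$$
This proves (3.3). ∎

## 4. Proof of Theorem 1

### The functor

The minimal projective presentations of the $A$-modules of dimension $d$ have bounded dimension. So by (BT2) there are finite-dimensional projective modules $P_0,P_1$, with $\dim P_0\le d\dim A$, such that the maps $P_1\to\operatorname{rad}P_0$ have infinitely many non-isomorphic cokernels. Following Drozd, consider the problem
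$$R=\operatorname{End}_A(P_0)\times\operatorname{End}_A(P_1),\qquad E=\operatorname{Hom}_A(P_1,\operatorname{rad}P_0),\qquad\partial=0,$$
with any Wedderburn decomposition $R=S\oplus J$. The first factor of $R$ acts on the left of $E$, and the second acts on the right.

This problem is infinite. It is directed, because every arrow goes from the second factor to the first. By Proposition 5 it has a good pencil.

Put $Y_i=\epsilon_1P_i$ and $X_i=\epsilon_2P_i$. The pencil consists of maps
$$w_Y:Y_1\to Y_0,\qquad w_X:X_1\to X_0,\qquad\xi,\eta:Y_1\to X_0,$$
all with images in the radical. Since $\xi\ne0$, both $Y_1$ and $X_0$ are nonzero. Set
$$P_i(T)=(Y_i\otimes V)\oplus(X_i\otimes W).$$
Then $y_T$ is an $A$-linear map $P_1(T)\to P_0(T)$.

For finite-dimensional modules $U,U'$ and arbitrary vector spaces $Z,Z'$ we have
$$\operatorname{Hom}_A(U\otimes Z,U'\otimes Z')=\operatorname{Hom}_A(U,U')\otimes\operatorname{Hom}_k(Z,Z').$$
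So transformations are exactly the pairs of $A$-linear maps $\phi_i:P_i(T)\to P_i(T')$ with $\phi_0y_T=y_{T'}\phi_1$.

The functor $T\mapsto\operatorname{coker}y_T$ need not be exact, so we divide by slightly more. Put
$$K=\ker w_Y\cap\operatorname{rad}Y_1,\qquad L=\xi K+\eta K\subseteq\operatorname{rad}X_0,$$
and define
$$F(T)=P_0(T)\big/\big(\operatorname{im}y_T+L\otimes W\big).$$
This is a $k$-linear functor, and it satisfies (2) by construction.

The modules $F(T)$ and $P_0(T)$ have the same top, so $\dim W\le\dim F(T)\le\dim P_0\cdot\dim T$. For $T\in\mathcal D$ we have $\dim V\le2\dim W$. This proves (3).

The next lemma shows that dividing by $L\otimes W$ does not affect our control of morphisms.

**Lemma 6.** *Let $\phi_i:P_i(T)\to P_i(T')$ be $A$-linear maps such that $\phi_0y_T-y_{T'}\phi_1$ has image in $L\otimes W'$. Then $\phi=(\phi_0,\phi_1)$ has the form (3.1).*

*Proof.* Since $P_1(T)$ is projective, there are maps $\psi_1,\psi_2:P_1(T)\to K\otimes W'$ with
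$$\phi_0y_T-y_{T'}\phi_1=(\xi\otimes1)\psi_1+(\eta\otimes1)\psi_2.$$
Consider the Kronecker module
$$T''=\big(V'\oplus W'\oplus W',\ W';\ (\alpha',1,0),\ (\beta',0,1)\big).$$
We have $P_i(T'')=P_i(T')\oplus(Y_i\otimes W')^2$. Since $w_YK=0$, the maps $(\phi_0,0,0)$ and $(\phi_1,\psi_1,\psi_2)$ form a transformation from $T$ to $T''$. Write it in the form (3.1), with Kronecker morphism $((g,g_1,g_2),h)$.

For $i=1,2$, its component in the $i$-th added summand is $(0,\psi_i)=\epsilon_1\otimes g_i+\nu_i$, where $\nu_i$ has coefficients in $I$. The left side has coefficients in $J$, because $K\subseteq\operatorname{rad}P_1$. If $g_i\ne0$, it follows that $\epsilon_1\in I+J$. This is impossible, since the elements of $I+J$ are nilpotent.

Hence $g_1=g_2=0$, and $(g,h)$ is a morphism $T\to T'$. Taking components in $T'$ gives the assertion. ∎

### Exactness

Put $\overline X=X_0/(w_XX_1+L)$. Then $F(T)$ is the cokernel of the map
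$$j_T:(Y_1/K)\otimes V\longrightarrow(Y_0\otimes V)\oplus(\overline X\otimes W)$$
induced by $y_T$. Its source and target are exact in $T$. By the snake lemma, it suffices to show that $j_T$ is injective for $T\in\mathcal D$. This is clear if $K=\ker w_Y$.

Otherwise $\ker w_Y\not\subseteq\operatorname{rad}Y_1$, so $\ker w_Y$ contains an indecomposable direct summand of the projective module $Y_1$. Let $\pi$ be a projection onto that summand. Then $(0,\pi)$ is a transformation from $S_+$ to $S_+$, so it is a nonzero idempotent of the local algebra $k\epsilon_1+\epsilon_1I\epsilon_1$. Hence $(0,\pi)=\epsilon_1$. Thus $Y_0=0$, the module $Y_1$ is indecomposable, and $Y_1/K$ is simple.

If $\ker j_T\neq0$, then it contains $(Y_1/K)\otimes v$ for some $0\ne v\in V$. By projectivity of $Y_1$, there is $\psi:Y_1\to X_1\otimes W$ such that the map
$$\phi_1:Y_1\to P_1(T),\qquad p\mapsto(p\otimes v,\ \psi p)$$
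satisfies $\operatorname{im}(y_T\phi_1)\subseteq L\otimes W$. Lemma 6, applied to $(0,\phi_1)$, shows that $1\mapsto v$ defines a morphism $S_+\to T$. So $\alpha v=\beta v=0$, which contradicts $T\in\mathcal D$.

### The retractions

Let $T,T'\in\mathcal D$ and let $\theta:F(T)\to F(T')$ be $A$-linear. By projectivity, $\theta$ is induced by some $\phi_0:P_0(T)\to P_0(T')$, and there is $\phi_1$ such that $(\phi_0,\phi_1)$ satisfies the hypothesis of Lemma 6. So $\theta$ is induced by the $P_0$-component of an element of the form (3.1).

The morphism $(g,h)$ in any such element is determined by $\theta$. To see this, it is enough to treat $\theta=0$. Then $\phi_0$ has image in $\operatorname{rad}P_0(T')$. If $h\ne0$, some coefficient of its block $X_0\otimes W\to X_0\otimes W'$ would be the identity of $X_0$ plus a nilpotent map. Such a map cannot have image in $\operatorname{rad}X_0$. So $h=0$, and then $\alpha'g=\beta'g=0$ gives $g=0$.

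Define $\rho(\theta)=(g,h)$. This map is linear, and $\rho F=\mathrm{id}$. It preserves composition, because $I$ is an ideal of the algebra $k\epsilon_1+k\epsilon_2+I$.

If $\rho(\theta)=0$, then $\theta$ is induced by a map with coefficients in $I$. Since $I$ is nilpotent, every product of $m=\dim P_0$ of its elements acts as zero on $P_0$. This proves (4).

Finally, $\rho$ sends mutually inverse isomorphisms to mutually inverse isomorphisms, so $F(T)\cong F(T')$ implies $T\cong T'$. If $T$ is indecomposable, then $F(T)\ne0$, and $\rho(\theta)\in\{0,1\}$ for every idempotent $\theta\in\operatorname{End}_AF(T)$. So $\theta$ or $1-\theta$ is a nilpotent idempotent, hence zero. Thus $F(T)$ is indecomposable. This proves (1) and completes the proof of Theorem 1. ∎

## 5. Large indecomposable modules

As in [E], the third Brauer–Thrall theorem now follows from a result of Göbel and Simson [GS, Theorem 1.2]. For every infinite cardinal $\kappa$, there are Kronecker modules $T_\gamma$ of dimension $\kappa$, indexed by the subsets $\gamma\subseteq\kappa$, such that $\operatorname{Hom}(T_\gamma,T_{\gamma'})$ is one-dimensional if $\gamma\subseteq\gamma'$ and zero otherwise.

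**Corollary 7.** *Let $A$ and $d$ be as in (BT2). For every infinite cardinal $\kappa$ there are $2^\kappa$ pairwise non-isomorphic indecomposable $A$-modules $U$ with*
$$\dim U=\kappa,\qquad\operatorname{End}_A(U)/\operatorname{rad}\operatorname{End}_A(U)\cong k,\qquad\big(\operatorname{rad}\operatorname{End}_A(U)\big)^{d\dim A}=0.$$

*Proof.* The $T_\gamma$ are pairwise non-isomorphic and indecomposable, and they lie in $\mathcal D$. Take $U=F(T_\gamma)$. The algebra surjection $\rho:\operatorname{End}_A(U)\to k$ has a kernel whose $m$-th power is zero, where $m=\dim P_0\le d\dim A$. ∎

The corresponding corollary in [E] has the sharper exponent $\max(30,4\dim A)$, derived from Bongartz's numerical estimates. That constant is not part of Enomoto's Theorem A, and we do not reprove it.
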